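\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}

\title[Constrained stable matchings]{On the threshold for constrained stable matchings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each of $n$ men and $n$ women ranks the other group uniformly at random, and each man--woman pair is independently declared admissible with probability $p$. Pittel proved that the critical order of $p$ for a complete stable matching is $\tfrac{\log^2 n}{n}$. He located the transition for the expected number of such matchings, and bounded the number of single men on both sides of it. Potukuchi and Singh found the sharp constant for existence. We give short elementary proofs of these results, in a stronger form. With $\lambda=ne^{-\sqrt{np}}$, we show that: (a) the expected number of complete stable matchings tends to $0$ if $\lambda\ge 3\log n$, and to infinity if $\lambda\le\tfrac15\log n$; (b) a complete stable matching exists with probability at least $1-6\lambda$; (c) if $\lambda\ge 5\log n$, then with high probability more than $\lambda/(5\log n)$ men stay single.
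\end{abstract}

\subjclass[2020]{60C05; 05C80, 91B68}

\maketitle

\section{Introduction and results}
Suppose that $n$ men and $n$ women are to be paired off, and that everybody has ranked the members of the other group. A matching is stable if no man and woman would both gain by leaving their partners for each other. Gale and Shapley \cite{GS} showed that such a matching can always be reached through proposals and rejections, and McVitie and Wilson \cite{MW} arranged for the proposals to come one at a time. For independent, uniformly random rankings, Wilson \cite{Wil} bounded the number of proposals by the waiting time of a coupon collector, and Knuth \cite{Knu} wrote the expected number of stable matchings as a $2n$-dimensional integral. Pittel \cite{Pit89} found that this expectation is asymptotic to $e^{-1}n\log n$. He later showed \cite{Pit92} that with high probability (whp) the least fortunate man makes about $\log^2n$ proposals, up to a constant factor.

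Now let each man--woman pair be \emph{admissible} with probability $p\in(0,1]$, independently of the other pairs and of the random rankings. A matching may use admissible pairs only, and it may leave people single. An admissible pair \emph{blocks} the matching if each of its two members is single or prefers the other member to his or her partner. The matching is \emph{stable} if no pair blocks it. A stable matching always exists, and all stable matchings leave the same people single \cite[Section 1.4]{GI}. Write $U_n$ for the number of single men, and $S_n$ for the number of complete stable matchings.

The main result of Pittel's paper \cite{Pit24} is that the critical $p$ has order $\tfrac{\log^2n}{n}$. It consists of the following three statements, Theorems 1.1, 1.4 and 1.5 there.

\smallskip
\noindent{\bf (A)} $\E[S_n]\to0$ for $p\le\tfrac{\log^2n}{n}\bigl(1-\alpha\tfrac{\log\log n}{\log n}\bigr)$ with $\alpha>2$, whereas $\E[S_n]\to\infty$ for $p\ge\tfrac{\log^2n}{n}$.

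\noindent{\bf (B)} For $p\ge c\tfrac{\log^2n}{n}$, $U_n$ is bounded in probability when $c>1$, and $U_n=0$ whp when $c>9/4$.

\noindent{\bf (C)} For $p\le c\tfrac{\log^2n}{n}$ with $c<1$, the event $U_n\le n^{1-\sqrt c}\log^{-2}n$ has super-polynomially small probability.

\smallskip
His proofs rest on sharp estimates for a random partition of an interval, and on Laplace's method. A second line of work follows the proposals themselves. Kanoria, Min and Qian \cite{KMQ} found a transition at list length of order $\log^2n$ when all men have lists of the same length. Potukuchi and Singh \cite{PS} proved, for the present model with $p=c\tfrac{\log^2n}{n}$, that whp $U_n=0$ if $c>1$ and $U_n>0$ if $c<1$. This improves (B), but does not contain (A) or (C). They sandwich the model between models with fixed list lengths, and control the chains of rejections by balls-in-bins estimates and an auxiliary game.

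Our purpose is to prove (A), (B) and (C), with the constant of \cite{PS}, by a few lines of computation each. Throughout,
\[
\sigma:=\sqrt{np},\qquad \lambda:=ne^{-\sigma},\qquad q:=1-e^{-\sigma}=1-\lambda/n.
\]
Thus $\lambda$ decreases as $p$ grows, and $\lambda=n^{1-\sqrt c}$ for $p=c\tfrac{\log^2n}{n}$.

The saving comes from two observations. First, Knuth's integral can be scaled so that the two sexes enter symmetrically. One algebraic identity then compares the integrand with a product of exponentials, and random partitions are not needed. Second, one man can be compared in advance with every proposal that his rivals might make before the algorithm stops. A woman who prefers him to all of these will never reject him, so no chain of rejections has to be followed. The other ingredients are classical; we derive them below and credit them as they appear.

\subsection{The integral formula in a symmetric scale.}
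This is the $p$-version of Knuth's formula, derived as in \cite{Pit89,Pit24} except for the scale. Generate the rankings from independent variables $X_{i,j},Y_{i,j}$, uniform on $[0,\sigma]$: man $i$ prefers women $j$ with smaller $X_{i,j}$, and woman $j$ prefers men $i$ with smaller $Y_{i,j}$. The $n$ pairs $(i,i)$ are all admissible with probability $p^n$. Given $X_{i,i}=x_i$ and $Y_{i,i}=y_i$ for all $i$, the pairs $(i,j)$, $i\ne j$, block this matching independently, with probabilities $p\,x_iy_j/\sigma^2=x_iy_j/n$. There are $n!$ bijections and $p^n\sigma^{-2n}=n^{-n}$, so
\begin{equation}\label{int}
\E[S_n]=\frac{n!}{n^n}\int\limits_{\bx,\by\in[0,\sigma]^n}F\,d\bx\,d\by,\qquad
F:=\prod_{i\ne j}\Bigl(1-\frac{x_iy_j}{n}\Bigr).
\end{equation}
Only the domain depends on $p$, and $F\ge0$ on it. Hence $\E[S_n]$ increases with $p$.

We write $s=\sum_ix_i$ and $t=\sum_jy_j$. We will use Stirling's bounds $\sqrt n\le n!\,e^n/n^n\le e\sqrt n$ and the identity
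\begin{equation}\label{id}
\frac{ab}{n}=a+b-n+\frac{(a-n)(b-n)}{n}.
\end{equation}

\subsection{The proposal algorithm, played with cards.}\label{cards}
Following Wilson \cite{Wil} and Knuth \cite{Knu}, we let the men sample women with replacement. A \emph{card} carries the name of a uniformly random woman and an independent \emph{score}, uniform on $[0,1]$. A \emph{deck} is an infinite sequence of independent cards. Independently, give each man a deck and a \emph{quota} with distribution $\mathrm{Bin}(n,p)$. He reads his deck until the number of distinct names equals his quota. These are his admissible women, ranked in the order of first appearance. The first card naming $w$ shows her score for him, and women prefer lower scores. The admissible pairs, and the preferences among them, then have the required distribution.

We reveal the cards only as they are needed. At each step, among the single men who have not reached their quotas, the one with the least index draws a card, naming $w$ say. If he has drawn that name before, nothing happens. Otherwise he proposes to $w$. She accepts if she is single; if not, she keeps the better of the two men and rejects the other. The process stops when nobody is entitled to draw. The final matching is stable: each man has been rejected by all the admissible women whom he prefers to his final position, and a woman's partner only improves. Let $T$ be the total number of cards drawn.

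Given the quotas and the earlier draws, the next card is always a fresh random card. Therefore \emph{the distribution of the process does not change if some or all of the men draw from one common deck}. Let all of them do so. A woman has a partner from the moment her name is first drawn, so the process is over once all $n$ names have appeared. For every integer $N\ge0$ this gives Wilson's bound
\begin{equation}\label{coupon}
\PP(T>N)\le n(1-1/n)^N\le ne^{-N/n}.
\end{equation}

\subsection{Critical value of $p$ for the expected count.}
\begin{theorem}\label{mean}
{\bf (i)} For all $n$ and $p$, we have $\E[S_n]\le 30\,n^{3/2}e^{\sigma-\lambda}$. In particular, $\E[S_n]\to0$ if $\lambda\ge3\log n$. {\bf (ii)} If $\lambda\le\tfrac15\log n$, then $\E[S_n]\to\infty$.
\end{theorem}

For $p=\tfrac{\log^2n}{n}\bigl(1-\alpha\tfrac{\log\log n}{\log n}\bigr)$ we have $\sigma=\log n-\tfrac{\alpha}{2}\log\log n+o(1)$, that is, $\lambda\sim(\log n)^{\alpha/2}$. So the theorem contains (A). It also shows that $\E[S_n]\to\infty$ for every $\alpha<2$, so that the constant $2$ in (A) is best possible.

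\subsubsection{Proof of Theorem \ref{mean}, part {\bf (i)}.}
The integrand in \eqref{int} is unchanged when $\bx$ and $\by$ are swapped. We may therefore integrate over $s\le t$ and double the result. From $1-z\le e^{-z}$ and $\sum_ix_iy_i\le\sigma s$ we get
\begin{equation}\label{up}
F\le\exp\bigl(-s(t-\sigma)/n\bigr).
\end{equation}

Suppose first that $s\le n$, so that $F\le e^{\sigma}\prod_je^{-sy_j/n}$. As in \cite{Pit24}, we integrate over $\by$ first. The integral $\int_0^\sigma e^{-sy/n}\,dy=\tfrac ns(1-e^{-s\sigma/n})$ is at most $qn/s$, and also at most $\sigma$. Use the first bound for $n-1$ coordinates and the second for the last one. The simplex $\{\bx\ge\mathbf 0:\sum_ix_i\le s\}$ has volume $s^n/n!$, so this region contributes to \eqref{int} at most
\[
\frac{n!}{n^n}\,\sigma e^{\sigma}\int_0^n\Bigl(\frac{qn}{s}\Bigr)^{n-1}\frac{s^{n-1}}{(n-1)!}\,ds=n\sigma e^{\sigma}q^{n-1}.
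\]

Suppose next that $n\le s\le t$. Then
\[
(s-n)(t-\sigma-n)\ge(s-n)(s-n-\sigma)\ge-\sigma^2/4\ge-n/4.
\]
By \eqref{up}, and \eqref{id} with $a=s$ and $b=t-\sigma$, we have $F\le e^{n+\sigma+1/4}e^{-s-t}$. The integral of $e^{-s-t}$ over the whole cube is $q^{2n}$, so this region contributes at most
\[
\frac{n!\,e^n}{n^n}\,e^{\sigma+1/4}q^{2n}\le4\sqrt n\,e^{\sigma}q^{n-1}.
\]
Since $\sigma\le\sqrt n$ and $q^{n-1}\le e^{1-\lambda}$, we conclude that
\[
\E[S_n]\le2\bigl(n\sigma+4\sqrt n\bigr)e^{\sigma}q^{n-1}\le30\,n^{3/2}e^{\sigma-\lambda}.
\]
If $\lambda\ge3\log n$, then $e^\sigma=n/\lambda\le n$, and the bound is at most $30\,n^{-1/2}$. \qed

\subsubsection{Proof of Theorem \ref{mean}, part {\bf (ii)}.}
By monotonicity in $p$, we may take $\lambda=\tfrac15\log n$. For large $n$ we then have $\sigma\le\log n$ and $x_iy_j/n\le1/2$. Insert the factors with $i=j$ into $F$, which can only decrease it. The inequality $1-z\ge e^{-z-z^2}$, valid on $[0,1/2]$, and \eqref{id} with $a=s$ and $b=t$, give
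\[
F\ge e^{n-s-t-R},\qquad R:=\frac{(s-n)(t-n)}{n}+\frac1{n^2}\sum_ix_i^2\sum_jy_j^2.
\]
Now $q^{-2n}e^{-s-t}$ is a probability density on the cube. Under it the $2n$ coordinates are independent, each with density $e^{-z}/q$ on $[0,\sigma]$, mean $1-\sigma e^{-\sigma}/q$, and second moment at most $2/q$. So $s-n$ and $t-n$ are independent with mean $-\sigma\lambda/q$, and
\[
\E[R]\le\frac{\sigma^2\lambda^2}{nq^2}+\frac4{q^2}=4+o(1).
\]
Also $q^{2n}\sim e^{-2\lambda}=n^{-2/5}$. By \eqref{int} and Jensen's inequality,
\[
\E[S_n]\ge\frac{n!\,e^n}{n^n}\,q^{2n}\,\E\bigl[e^{-R}\bigr]\ge\sqrt n\,q^{2n}e^{-\E[R]}\ge\bigl(e^{-4}-o(1)\bigr)n^{1/10},
\]
which tends to infinity. \qed

\subsection{Likely number of single men.}
\begin{theorem}\label{above}
For all $n$ and $p$, we have $\PP(U_n>0)\le6\lambda$. Thus whp every stable matching is complete if $\sqrt{np}-\log n\to\infty$, and in particular if $p\ge c\tfrac{\log^2n}{n}$ with $c>1$.
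\end{theorem}

This contains (B), with $1$ in place of $9/4$.

\begin{proof}
Set $N=\lfloor n\sigma\rfloor$ and fix a man $m$. Run the process of Section \ref{cards} with a private deck for $m$ and one common deck for all the other men. The quota and the deck of $m$ determine his admissible women and their scores for him, whether or not he gets to propose to them. Each woman is admissible for him independently with probability $p$, the scores are independent and uniform, and all of this is independent of the common deck.

Look at the top $N$ cards of the common deck, including any that the process never draws. Let $N_w$ of them name the woman $w$. Call $w$ \emph{safe} if she is admissible for $m$ and her score for him is lower than the scores on all these $N_w$ cards. Different women involve different cards. So, given the names in the common deck, the women are safe independently, with probabilities $p/(N_w+1)$. Since $\sum_w(N_w+1)=N+n$, convexity gives $\sum_w\tfrac1{N_w+1}\ge\tfrac{n^2}{N+n}$. Hence
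\[
\PP(\text{no woman is safe})=\E\prod_w\Bigl(1-\frac p{N_w+1}\Bigr)
\le\exp\Bigl(-\frac{pn^2}{N+n}\Bigr)\le e^{1-\sigma},
\]
because $\tfrac{pn^2}{N+n}\ge\tfrac{\sigma^2}{\sigma+1}\ge\sigma-1$.

If $T\le N$, then every proposal by another man comes from those $N$ cards, so a safe woman never rejects $m$. But $m$ ends up single only if all his admissible women reject him. Therefore $\PP(m\text{ ends up single},\ T\le N)\le e^{1-\sigma}$. This probability depends only on the distribution of the process, and not on how the decks are shared. So we may sum over $m$ and add \eqref{coupon}:
\[
\PP(U_n>0)\le ne^{1-\sigma}+ne^{-N/n}\le2e\lambda\le6\lambda.\qedhere
\]
\end{proof}

\noindent{\bf Note.} Setting one man aside, and bounding his chance of acceptance by convexity, is a known device. Ashlagi, Braverman, Saberi, Thomas and Zhao \cite[Section 3.1]{ABSTZ} use it in bounding the number of his proposals by $O(\log^2n)$. An acceptance may be revoked later, and \cite{PS} studies rejection chains to control that possibility. Acceptance by a safe woman is final as long as $T\le N$.

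\begin{theorem}\label{below}
For $n\ge8$ and all $p$,
\[
\PP\Bigl(U_n\le\frac{\lambda}{5\log n}\Bigr)\le30\,n^{3/2}e^{\sigma-\lambda/2}.
\]
The bound tends to $0$ if $\lambda\ge5\log n$. If $p\le c\tfrac{\log^2n}{n}$ with $c<1$, then $U_n>n^{1-\sqrt c}/(5\log n)$ outside an event of probability at most $30\,n^{5/2}\exp\bigl(-\tfrac12n^{1-\sqrt c}\bigr)$.
\end{theorem}

This contains (C), and gains a factor of order $\log n$.

\begin{proof}
We use a form of the union bound in \cite{Pit24}. Let $k=\lfloor\lambda/(5\log n)\rfloor$, so that $k<n$. If $U_n\le k$, choose $n-k$ couples from a stable matching. They form a complete stable matching of the instance restricted to their members. Hence $\PP(U_n\le k)\le\binom nk^2\E[S_{n-k}]$, with the same $p$. When $n$ is replaced by $n-k$, the parameter $\sigma$ does not increase, and $\lambda$ becomes at least $(n-k)e^{-\sigma}\ge\lambda-k$. So, by Theorem \ref{mean} {\bf (i)},
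\[
\PP(U_n\le k)\le n^{2k}\cdot30\,n^{3/2}e^{\sigma-\lambda+k}\le30\,n^{3/2}e^{\sigma-\lambda/2},
\]
since $k(2\log n+1)\le\tfrac52k\log n\le\lambda/2$. The remaining claims follow from $e^\sigma=n/\lambda$, and from $\lambda\ge n^{1-\sqrt c}$ for $p\le c\tfrac{\log^2n}{n}$.
\end{proof}

\noindent{\bf Notes.} (1) The proof of (B) in \cite{Pit24} needs a preliminary upper bound on $U_n$, Theorem 1.3 there. We did not use it, but it too has a short proof. No single man is admissible for a single woman, so
\[
\PP(U_n\ge k)\le\binom nk^2(1-p)^{k^2}\le\bigl((en/k)^2e^{-pk}\bigr)^k.
\]
Let $np\to\infty$, $\gamma>2$ and $k=\lceil\gamma p^{-1}\log(np)\rceil$. For large $n$ we have $en/k\le np$ and $k\ge\gamma\log n$. The bound is then at most $(np)^{-(\gamma-2)k}\le n^{-(\gamma^2-2\gamma)\log(np)}$, which is that theorem.

(2) Two further things in \cite{Pit24} lie outside (A)--(C), and we do not reprove them. One is the study of the total ranks of stable partners. The other is a rate of growth: the proof of (A) there gives a lower bound of order $n\log^{-3}n$ for $\E[S_n]$ at $p=\tfrac{\log^2n}{n}$, while our argument, run at $\lambda=1$, gives order $n^{1/2}$.

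(3) By Theorems \ref{mean} {\bf (i)} and \ref{above}, a complete stable matching is unlikely for $\sqrt{np}\le\log n-\log\log n-\log3$, and likely once $\sqrt{np}-\log n\to\infty$. We expect, but have not proved, that its probability has a limit strictly between $0$ and $1$ when $\sqrt{np}-\log n$ tends to a constant.

\begin{thebibliography}{99}

\bibitem{ABSTZ} I. Ashlagi, M. Braverman, A. Saberi, C. Thomas and G. Zhao, \emph{Tiered random matching markets: rank is proportional to popularity}, ITCS 2021; arXiv:2009.05124.

\bibitem{GS} D. Gale and L. S. Shapley, \emph{College admissions and the stability of marriage}, Amer. Math. Monthly {\bf 69} (1962), 9--15.

\bibitem{GI} D. Gusfield and R. W. Irving, \emph{The Stable Marriage Problem: Structure and Algorithms}, MIT Press, 1989.

\bibitem{KMQ} Y. Kanoria, S. Min and P. Qian, \emph{The competition for partners in matching markets}, arXiv:2006.14653.

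\bibitem{Knu} D. E. Knuth, \emph{Mariages Stables}, Les Presses de l'Universit\'e de Montr\'eal, 1976.

\bibitem{MW} D. G. McVitie and L. B. Wilson, \emph{The stable marriage problem}, Comm. ACM {\bf 14} (1971), 486--490.

\bibitem{Pit89} B. Pittel, \emph{The average number of stable matchings}, SIAM J. Discrete Math. {\bf 2} (1989), 530--549.

\bibitem{Pit92} B. Pittel, \emph{On likely solutions of a stable marriage problem}, Ann. Appl. Probab. {\bf 2} (1992), 358--401.

\bibitem{Pit24} B. Pittel, \emph{On constrained matchings, stable under random preferences}, arXiv:2406.10319.

\bibitem{PS} A. Potukuchi and S. Singh, \emph{Unbalanced random matching markets with partial preferences}, ICALP 2025, LIPIcs {\bf 334}, Article 125; arXiv:2402.09667.

\bibitem{Wil} L. B. Wilson, \emph{An analysis of the stable marriage assignment algorithm}, BIT {\bf 12} (1972), 569--575.

\end{thebibliography}
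\end{document}
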